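# Global solutions and scattering for hyperbolic liquid crystal elastomers in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Huang and Jiang proved small-data global existence for the inviscid liquid crystal elastomer system in three dimensions, for radially weighted data and with a growing bound on the top-order energy. We prove global existence, decay at the linear rate, and scattering in two dimensions. In three dimensions we remove the radial weight, bound the top-order energy uniformly in time, and prove scattering. Four vector-field derivatives suffice in both dimensions.

## 1. Introduction

Let $n\in\{2,3\}$ and $m\ge1$. The unknowns on $[0,\infty)\times\mathbb R^n$ are a velocity $u$, a deformation gradient $F$ with columns $F_j$, and a director $d\in\mathbb S^m\subset\mathbb R^{m+1}$. With $D_t=\partial_t+u\cdot\nabla$, the system studied in [HHJ] is

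$$
\begin{aligned}
D_tu+\nabla P&=\operatorname{div}(FF^T)-\operatorname{div}(\nabla d\odot\nabla d),\\
D_tF_j&=F_j\cdot\nabla u,\\
D_t^2d-\Delta d&=(|\nabla d|^2-|D_td|^2)\,d ,
\end{aligned}\tag{1.1}
$$

where $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The data always satisfy the following constraints, which the flow preserves:

$$
\operatorname{div}u=\operatorname{div}F_j=0,\qquad F_j\cdot\nabla F_l=F_l\cdot\nabla F_j,\qquad |d|=1,\qquad d\cdot D_td=0 .
$$

### Notation

Repeated indices are summed, $r=|x|$, $\omega=x/r$ and $\langle r\rangle=(1+r^2)^{1/2}$. Put

$$U=(u,H,w,G)=(u,\ F-I,\ D_td,\ \nabla d).$$

For a field $V=(v,K,z,g)$ of the same type, write $a=(v,z)$ and $b_j=(K_j,g_j)$. The linearised system $\partial_tV=LV$ is

$$\partial_ta=\partial_jb_j,\qquad \partial_tb_j=\partial_ja .$$

The group $e^{tL}$ is unitary on $H^s$ and $\dot H^s$.

Let $\Omega$ denote the Lie derivatives along $x_i\partial_j-x_j\partial_i$. They act on all spatial indices, including both indices of $H$, but not on the target $\mathbb R^{m+1}$. Let $S=t\partial_t+x\cdot\nabla$. We use the two families

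$$\mathcal Z_0=\{\nabla,\Omega\},\qquad \mathcal Z_1=\{\nabla,\Omega,S\}.$$

For a word $\alpha$ in the chosen family, set

$$U^\alpha=Z^\alpha U,\qquad |Z^{\le k}U|=\sum_{|\alpha|\le k}|U^\alpha|,\qquad E_k(t)=\|Z^{\le k}U(t)\|_{2}.$$

### Previous results

Hao, Huang and Jiang [HHJ, Theorem 1.2] treat $n=3$, $m=2$, with data measured by the family $\mathcal Z_1$. For $N\ge9$ and $0<\delta\le1/8$, they assume that the norm of order $N$ is at most $M$ and that the norm of order $N-2$ is at most $\varepsilon(N,\delta,M)$. They obtain a global solution whose norm of order $N$ is $O((1+t)^\delta)$. To my knowledge this is the best global result for (1.1), and none is known for $n=2$.

More is known for related systems.

* For constant $d$, (1.1) is incompressible Hookean elastodynamics. Global existence is due to Sideris–Thomases [ST] in 3D, and to Lei [L] and X. Wang [W1] in 2D; see also [LSZ, CLLM]. Uniform top-order bounds are in [LW, C], and critical Besov data are treated in [ZZ1]. These works do not include the quasilinear coupling to a director.
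* With viscosity in place of elasticity, the 2D problem with target $\mathbb S^1$ has almost global solutions [HJZ] and in fact global solutions [W2]. Those proofs use the viscosity.
* For 3D wave equations with the null condition, Facci–Metcalfe [FM] commute only with translations and rotations. Zhang–Zhou [ZZ2] recently proved global existence relying only on spatial decay and angular regularity. System (1.1) has in addition a nonlocal pressure and nonlinear constraints.

### New results

**Theorem 1 (two dimensions).** *Let $n=2$, $N\ge4$, $0<\sigma\le\frac12$, and use $\mathcal Z_1$. There are $\varepsilon_0,C>0$, depending only on $N,m,\sigma$, such that if*

$$\varepsilon:=\sum_{|\alpha|\le N}\big(\|U^\alpha(0)\|_2+\|U^\alpha(0)\|_{\dot H^{-\sigma}}\big)\le\varepsilon_0,$$

*then (1.1) has a unique global solution, and*

$$E_{N-1}(t)\le C\varepsilon,\qquad E_N(t)\le C\varepsilon(1+t)^{C\varepsilon},\qquad \|Z^{\le N-3}U(t)\|_\infty\le C\varepsilon(1+t)^{-1/2}.$$

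*Moreover, there is $U_+\in H^{N-1}$ with*

$$\|U(t)-e^{tL}U_+\|_{H^{N-1}}\le C\varepsilon^2(1+t)^{-\sigma/30}.$$

Since $L^{2/(1+\sigma)}(\mathbb R^2)\subset\dot H^{-\sigma}$, this covers all sufficiently small Schwartz perturbations of a constant equilibrium. No symmetry, support or moment condition is needed.

**Theorem 2 (three dimensions).** *Let $n=3$, $N\ge4$, and use either $\mathcal Z_0$ or $\mathcal Z_1$. There is $\varepsilon_0=\varepsilon_0(N,m)>0$ such that if $E_4(0)\le\varepsilon_0$ and $E_N(0)<\infty$, then (1.1) has a unique global solution. It satisfies $\sup_tE_4(t)\lesssim E_4(0)$ and*

$$\sup_{t\ge0}E_N(t)+\|\langle r\rangle^{-3/4}Z^{\le N}U\|_{L^2(\mathbb R_+\times\mathbb R^3)}\le C(N,m,E_N(0)).$$

*Moreover, there is $U_+\in H^N$ such that $\|U(t)-e^{tL}U_+\|_{H^s}\to0$ for every $s<N$.*

With $\mathcal Z_1$, Theorem 2 applies under the hypotheses of [HHJ]. It removes the growth $(1+t)^\delta$, lowers $N\ge 9$ to $N\ge4$, and makes the smallness threshold independent of $M$. Time derivatives can be recovered from the equations.

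With $\mathcal Z_0$, no radial weight is imposed. For example, $u(0)=f(r)\,e_3\times\omega$ is allowed for any small radial $f\in H^4(\mathbb R^3)$ supported in $r\geq1$.

I do not prove a uniform bound for the top-order norm in two dimensions.

### Method

We write (1.1) as a symmetric first-order system in $U$, which avoids the modified energies of [HHJ]. After a gradient is moved into the pressure, every quadratic term satisfies a pointwise null estimate. A cancellation between the pressure and the director stress was exploited in Fourier variables in [W2].

In 2D we use Klainerman–Sideris estimates [KS] and Alinhac's ghost weight [A], as in [LSZ]. These leave a non-integrable $t^{-1}$. We gain a power of $t$ from a negative Sobolev norm that is allowed to grow.

In 3D we trade time decay for spatial decay as in [KSS], using a Morawetz multiplier of the type in [MS] and a corrected momentum density. The ghost weights are built from the solution itself, a choice suggested by Y. Zhou's div–curl approach to bilinear estimates.

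Implicit constants depend only on $N,m,\sigma$.

## 2. Structure of the system

### 2.1. First-order form

For $V=(v,K,z,g)$ and $\tilde V=(\tilde v,\tilde K,\tilde z,\tilde g)$, define $B(V,\tilde V)$ by its components

$$
\begin{aligned}
B_{v_i}&=-v\cdot\nabla\tilde v_i+K_l\cdot\nabla\tilde K_{il}-g_i\cdot\partial_l\tilde g_l+g_l\cdot\partial_i\tilde g_l,\\
B_{K_j}&=-v\cdot\nabla\tilde K_j+K_j\cdot\nabla\tilde v,\\
B_z&=-v\cdot\nabla\tilde z,\\
B_{g_j}&=-v\cdot\nabla\tilde g_j-g_l\,\partial_j\tilde v_l .
\end{aligned}
$$

Also put

$$A_{jl}(V,\tilde V)=K_l\cdot\nabla\tilde K_j-K_j\cdot\nabla\tilde K_l,\qquad Q(V,\tilde V)=g_j\cdot\tilde g_j-z\cdot\tilde z .$$

With $\pi=P+|G|^2$, system (1.1) and the compatibility condition become

$$\partial_tU=LU+B(U,U)+(-\nabla\pi,\,0,\,Q(U,U)d,\,0),\qquad \partial_jH_l-\partial_lH_j=A_{jl}(U,U).$$

Call $V$ *admissible* if $\operatorname{div}v=\operatorname{div}K_j=0$ and $\partial_jg_l=\partial_lg_j$. Every $U^\alpha$ is admissible.

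Let $\hat Z^\alpha$ be $Z^\alpha$ with $S$ replaced by $S+1$. Rotation invariance and $(S+1)\partial=\partial S$ give

$$
\partial_tU^\alpha=LU^\alpha+B^\alpha+(-\nabla\pi^\alpha,0,q^\alpha,0),\qquad \partial_jH_l^\alpha-\partial_lH_j^\alpha=A^\alpha_{jl},\tag{2.1}
$$

where

$$B^\alpha=\sum B(U^\beta,U^\gamma),\qquad A^\alpha=\sum A(U^\beta,U^\gamma),\qquad q^\alpha=\hat Z^\alpha\big(Q(U,U)d\big).$$

The sums run over the splittings of $\alpha$ into complementary subwords $\beta,\gamma$. The pressure is $\pi^\alpha=\Delta^{-1}\operatorname{div}B^\alpha_v$.

Set

$$\varrho_k=\sum_{|\beta|+|\gamma|\le k}|U^\beta||U^\gamma|,$$

and let $\mathcal E_k$ denote any function with $\|\mathcal E_k(t)\|_2\lesssim\|\varrho_k(t)\|_2$. Then, for $|\alpha|\le k$,

$$B^\alpha=\operatorname{div}\mathcal E_k,\qquad A^\alpha=\operatorname{div}\mathcal E_k,\qquad \pi^\alpha=\mathcal E_k,\qquad \operatorname{tr}H^\alpha=\mathcal E_k.\tag{2.2}$$

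To see this, note that $u$ and $H_j$ are divergence free, that the director part of $B_{v_i}(U,U)$ is $-\partial_l(G_i\cdot G_l)+\partial_i|G|^2$, and that $B_{g_j}(U,U)=-\partial_j(u_lG_l)$. This gives the first two statements. The other two follow from the $L^2$ boundedness of Riesz transforms and the identity $\partial_j\operatorname{tr}H^\alpha=(A^\alpha_{jl})_l$.

### 2.2. Local theory and the undifferentiated director

For $U(0)\in H^3$ there is a unique local solution, which continues as long as $\|U\|_{H^3}$ stays bounded ([HHJ, Theorem 1.1], with the norm taken of $F-I$). As usual, $E_N(0)<\infty$ implies $U^\alpha\in C_tL^2$ for $|\alpha|\le N$ on the interval of existence. One obtains this by applying the $L^2$ estimate to difference quotients along translations, rotations and dilations.

It therefore suffices to prove a priori estimates. At top order, the multiplier identities below are justified by mollifying $U^\alpha$ and using Friedrichs' lemma, since the coefficients are Lipschitz.

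Let $p_*=2/\sigma$ if $n=2$ and $p_*=6$ if $n=3$. By Sobolev's inequality there is $d_*\in\mathbb S^m$ with $d(0)-d_*\in L^{p_*}$. Put $\phi=d-d_*$, and let $\phi^\alpha$ be $Z^\alpha\phi$ with $S$ replaced by $S-1$. Then

$$\nabla\phi^\alpha=G^\alpha,\qquad \partial_t\phi^\alpha=w^\alpha-Z^\alpha(u_jG_j).\tag{2.3}$$

For $|\alpha|\le N$, the function $\phi^\alpha(0)$ is a constant plus an $L^{p_*}$ function. The constant vanishes, as one sees by testing against $R^{-n}\varphi(x/R)$ with $\varphi\in C_c^\infty$, integrating by parts, and letting $R\to\infty$. By (2.3), $\phi^\alpha(t)-\phi^\alpha(0)\in H^1$. Hence $\phi^\alpha(t)\in L^{p_*}$.

The constraints on $d$ show that the components along $d_*$ are quadratic:

$$d_*\cdot w=-\phi\cdot w,\qquad d_*\cdot G_j=-\phi\cdot G_j,\qquad d_*\cdot\phi=-\tfrac12|\phi|^2.\tag{2.4}$$

We split

$$q^\alpha=q_2^\alpha\,d_*+q_3^\alpha,\qquad q_2^\alpha=\hat Z^\alpha Q(U,U),\qquad q_3^\alpha=\hat Z^\alpha\big(Q(U,U)\phi\big).$$

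A bar denotes the projection of the director components onto $d_*^\perp$. It commutes with $L$ and $Z$, and the equation for $\bar U^\alpha$ does not contain $q_2^\alpha$.

### 2.3. Null structure

Define

$$\Pi V=\big(\omega\cdot v,\ (\omega\cdot K_j)_j,\ (\omega_ig_j-\omega_jg_i)_{ij}\big),$$

and write $b\pm\omega a$ for $(b_j\pm\omega_ja)_j$.

**Lemma 3.** *Let $\tilde V$ be admissible. Each of the expressions*

$$v\cdot\nabla\tilde V,\qquad K_j\cdot\nabla\tilde V,\qquad g_i\partial_l\tilde v_i,\qquad g_i\partial_l\tilde K_{ij},\qquad B(V,\tilde V),\qquad A(V,\tilde V)$$

*is bounded pointwise by a constant times*

$$|\Pi V||\nabla\tilde V|+\langle r\rangle^{-1}|V||Z^{\le1}\tilde V|.\tag{2.5}$$

*Furthermore,*

$$|\Pi\,\partial_l\tilde V|\lesssim r^{-1}|Z^{\le1}\tilde V|,\tag{2.6}$$

$$|Q(V,\tilde V)|\lesssim|b+\omega a||\tilde V|+|V||\tilde b+\omega\tilde a|,\tag{2.7}$$

$$|\Pi V|\lesssim|b\pm\omega a|+|\operatorname{tr}K|\quad\text{for either sign},\tag{2.8}$$

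$$|\partial_lb_j-\omega_j\omega_l\operatorname{div}b|\lesssim r^{-1}|Z^{\le1}b|+|\operatorname{curl}b|.\tag{2.9}$$

*Here $\operatorname{div}b=\partial_jb_j$ and $\operatorname{curl}b=(\partial_jb_l-\partial_lb_j)_{jl}$.*

*Proof.* Both $(\partial_j-\omega_j\partial_r)f$ and $(\omega_i\partial_j-\omega_j\partial_i)f$ are $O(r^{-1}|Z^{\le1}f|)$.

If $\operatorname{div}X=0$, then $\omega_i\partial_lX_i=(\omega_i\partial_l-\omega_l\partial_i)X_i$. Also $\omega_i\partial_l\tilde g_j-\omega_j\partial_l\tilde g_i=(\omega_i\partial_j-\omega_j\partial_i)\tilde g_l$. This proves (2.6).

The bound (2.5) is trivial for $r\le1$. For $r\ge1$, replace $v\cdot\nabla$ by $(\omega\cdot v)\partial_r$ and $K_j\cdot\nabla$ by $(\omega\cdot K_j)\partial_r$. In the remaining terms write $g_i=\omega_i(\omega_lg_l)+O(|\Pi V|)$. What is left is controlled by (2.6), or contains the factor $(\omega_l\partial_i-\omega_i\partial_l)\tilde g_l$.

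Estimate (2.7) follows from

$$Q(V,\tilde V)=(g_j+\omega_jz)\cdot\tilde g_j-\omega_jz\cdot(\tilde g_j+\omega_j\tilde z).$$

For (2.8), the trace of $K\pm v\otimes\omega$ is $\operatorname{tr}K\pm\omega\cdot v$, which bounds $\omega\cdot v$. Then $\omega\cdot(K_j\pm\omega_jv)$ bounds $\omega\cdot K_j$. The last component of $\Pi V$ is unchanged when $g_j$ is replaced by $g_j\pm\omega_jz$.

Finally, modulo the right side of (2.9),

$$\partial_lb_j\equiv\omega_l\omega_i\partial_ib_j\equiv\omega_l\omega_i\partial_jb_i\equiv\omega_l\omega_j\operatorname{div}b.\qquad\square$$

### 2.4. The energy inequality

Let $\kappa_\pm\ge0$ be functions on $\mathbb R$ with $\|\kappa_\pm\|_{L^1}+\|\kappa_\pm\|_{L^\infty}\lesssim1$. Set

$$\kappa=\kappa_+(r-t)+\kappa_-(-r-t),\qquad \mu=1+\int_{-\infty}^{r-t}\kappa_++\int_{-\infty}^{-r-t}\kappa_-\approx1 .$$

**Lemma 4.** *Let $V=U^\alpha$ with $|\alpha|\le k$, and put*

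$$R^\alpha=B^\alpha-B(U,V),\qquad \mathcal G^\alpha=\int\big(\kappa|\Pi V|^2+\kappa_+(r-t)|b+\omega a|^2\big)\,dx.$$

*Then, for some $c>0$,*

$$\frac d{dt}\int\mu|V|^2+c\,\mathcal G^\alpha\lesssim\|\varrho_k\|_2^2+\int\big(|\Pi U||V|^2+|V||R^\alpha|+|z\cdot q^\alpha|\big).\tag{2.10}$$

*Proof.* We have $V\cdot LV=\partial_j(a\cdot b_j)$. We also have $V\cdot B(U,V)=\partial_j\Phi_j$, where

$$\Phi_j=-\tfrac12u_j|V|^2+H_{jl}\,v\cdot K_l-v_l\,G_l\cdot g_j+v_j\,G_l\cdot g_l .$$

Indeed, $u$, $v$ and $H_l$ are divergence free, and the terms of $\partial_j\Phi_j$ in which $G$ is differentiated add up to $v_l(\partial_lG_j-\partial_jG_l)\cdot g_j=0$.

Multiplying (2.1) by $\mu V$ therefore gives

$$
\begin{aligned}
&\frac12\frac d{dt}\int\mu|V|^2+\frac12\sum_\pm\int\kappa_\pm(\pm r-t)\,|b\pm\omega a|^2\\
&\qquad=\int\partial_r\mu\,(\pi^\alpha\,\omega\cdot v-\omega\cdot\Phi)+\int\mu\,(V\cdot R^\alpha+z\cdot q^\alpha).
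\end{aligned}
$$

By (2.8) and (2.2), the sum on the left is at least $c\,\mathcal G^\alpha-C\|\varrho_k\|_2^2$.

On the right, $|\partial_r\mu|\le\kappa\lesssim1$. Since $v_lG_l=(\omega\cdot v)\,\omega_lG_l+O(|\Pi U||V|)$, we have

$$|\omega\cdot\Phi|\lesssim|\Pi U||V|^2+|U||V||\Pi V|.$$

The terms $\kappa|\Pi V|(|\pi^\alpha|+|U||V|)$ are absorbed using Cauchy–Schwarz and (2.2). $\square$

## 3. Proof of Theorem 1

Put

$$\tau=1+t,\qquad W=\min(1+|t-r|,\ \tau),\qquad \delta=\sigma/30 .$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. The cutoff $\zeta=1-\chi(2r/\tau)$ equals $1$ for $r\le\tau/8$ and vanishes for $r\ge\tau/4$. Define the *good part* of $V$ by

$$\Gamma V=\Big((1-\chi(r/\tau))V,\ \ \chi(r/\tau)(b+\omega a),\ \ \chi(r/\tau)\Pi V\Big).$$

The matrix $\Gamma$ is bounded, commutes with rotations, and satisfies $|\nabla\Gamma|\lesssim\tau^{-1}$. We have $|\Pi V|+|b+\omega a|\lesssim|\Gamma V|$ everywhere, and $|\Gamma V|=|V|$ for $r\le\tau/4$. So, for admissible $\tilde V$, Lemma 3 gives

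$$
\begin{aligned}
|B(V,\tilde V)|+|A(V,\tilde V)|&\lesssim|\Gamma V||\nabla\tilde V|+\tau^{-1}|V||Z^{\le1}\tilde V|,\\
|Q(V,\tilde V)|&\lesssim|\Gamma V||\tilde V|+|V||\Gamma\tilde V|.
\end{aligned}\tag{3.1}
$$

We use two elementary tools. First, radial integration and Sobolev's inequality on $\mathbb S^1$ give

$$r\|f(r\,\cdot)\|^2_{L^2(\mathbb S^1)}\lesssim\|f\|_2\|\nabla f\|_2,\qquad r|f|^2\lesssim\|\Omega^{\le1}f\|_2\|\nabla\Omega^{\le1}f\|_2.\tag{3.2}$$

Second, let $J_\lambda$ be convolution with a standard mollifier at length scale $1/\lambda$, so that $\|J_\lambda V\|_2\lesssim\lambda^\sigma\|V\|_{\dot H^{-\sigma}}$. If $\Theta(x)$ is a bounded matrix with $|\nabla\Theta|\lesssim1/\ell$, then

$$\|\Theta V\|_2\lesssim\|J_\lambda V\|_2+\lambda^{-1}\big(\|\nabla(\Theta V)\|_2+\ell^{-1}\|V\|_2\big).\tag{3.3}$$

This follows from $\Theta V=\Theta J_\lambda V+(1-J_\lambda)(\Theta V)+[J_\lambda,\Theta]V$.

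Define

$$\Lambda(t)=\sum_{|\alpha|\le N-1}\|U^\alpha\|_{\dot H^{-\sigma}},\qquad \mathcal F(t)=\sum_{|\alpha|\le N-1}\big(\|B^\alpha\|_2+\|A^\alpha\|_2+\|q^\alpha\|_2\big).$$

Both are finite and continuous on the interval of existence; for $\Lambda$, use Duhamel's formula as in Step 4. Also $\mathcal F(0)\lesssim\varepsilon^2$. Let $\eta=C_0\varepsilon\le1$ with $C_0$ large, and assume on $[0,T]$ that

$$E_{N-1}\le\eta,\qquad E_N\le\eta\tau^\delta,\qquad \Lambda\le\eta\tau^{\sigma/2},\qquad \mathcal F\le\eta\tau^{-1-\delta}.\tag{3.4}$$

We will improve all four bounds. Write $c_k=E_k+\eta$. Implicit constants do not depend on $C_0$ or $T$.

### Step 1. Weighted derivative estimates

Let $V=U^\alpha$ with $|\alpha|\le N-1$. Put

$$Y=|Z^{\le1}V|+\tau\big(|\partial_tV-LV|+|\operatorname{curl}b|\big).$$

Since $\|\nabla\pi^\alpha\|_2\le\|B^\alpha\|_2$, (2.1) and (3.4) give $\|Y\|_2\lesssim c_{|\alpha|+1}$. The definition of $S$ gives

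$$t\operatorname{div}b+r\partial_ra=O(Y),\qquad t\,\partial_ja+r\partial_rb_j=O(Y).$$

The radial part of the second relation is $t\partial_ra+r\operatorname{div}b=O(Y)$. Adding it to and subtracting it from the first, we get

$$(t\pm r)(\partial_ra\pm\operatorname{div}b)=O(Y).$$

For $r\le\tau$, the tangential part of the second relation and (2.9) give $t|\nabla a-\omega\partial_ra|\lesssim Y$. For $r\ge\tau$, the same bound follows from the rotations. Since also $|\nabla V|\le Y$, we conclude that

$$\tau|\partial_ra+\operatorname{div}b|+\tau|\nabla a-\omega\partial_ra|+W\big(|\nabla a|+|\operatorname{div}b|\big)\lesssim Y.\tag{3.5}$$

If $0\le\theta\lesssim W$ and $|\nabla\theta|\lesssim1$, the $L^2$ div–curl estimate for $\theta b$ now yields

$$\|\nabla(\theta V)\|_2\lesssim\|Y\|_{L^2(\operatorname{supp}\theta)}.\tag{3.6}$$

On $r\ge\tau/4$, (2.6), (2.9) and (3.5) bound $\partial_lb_j+\omega_j\partial_la$ and $\Pi\partial_lV$ by $CY/\tau$. On $r\le\tau/2$ we have $W\approx\tau$. Taking $\theta=W$ in (3.6), we obtain

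$$\|W\nabla U^\alpha\|_2+\tau\|\nabla(\Gamma U^\alpha)\|_2\lesssim c_{|\alpha|+1},\qquad|\alpha|\le N-1.\tag{3.7}$$

For $r\ge\tau/8$ use (3.2). For $r\le\tau/8$ use $\|f\|_\infty^2\lesssim\|f\|_2\|\nabla^2f\|_2$ with $f=\zeta U^\alpha$, together with (3.7). This gives

$$\|U^\alpha\|_\infty\lesssim c_{|\alpha|+2}\,\tau^{-1/2},\qquad|\alpha|\le N-2.\tag{3.8}$$

Putting the factor of lower order in $L^\infty$ and using $N\ge4$, we deduce

$$\|\varrho_{N-1}\|_2\lesssim\eta^2\tau^{-1/2},\qquad\|\varrho_N\|_2\lesssim\eta\,c_N\tau^{-1/2}.\tag{3.9}$$

### Step 2. Extra decay of the good part

Apply (3.3) with $\Theta=\Gamma$, $\ell=\tau$ and $\lambda=\tau^{-1+\sigma/3}$. Since $\sigma\le\frac12$, we have $\lambda^\sigma\tau^{\sigma/2}\le\tau^{-\sigma/3}$. Hence (3.4) and (3.7) give

$$\|\Gamma U^\alpha\|_2\lesssim\eta\tau^{\delta-\sigma/3}=\eta\tau^{-9\delta},\qquad|\alpha|\le N-1.\tag{3.10}$$

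Combine this with (3.7), using (3.2) and the inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$. For $|\alpha|\le N-1$ we get

$$\sup_{r\ge\tau/8}\|\Gamma U^\alpha(r\,\cdot)\|_{L^2(\mathbb S^1)}\lesssim\eta\tau^{-1-4\delta},\qquad\|\Gamma U^\alpha\|_4^2\lesssim\eta^2\tau^{-1-8\delta}.\tag{3.11}$$

With one more rotation,

$$|\Gamma U^\alpha|\lesssim\eta\tau^{-1-4\delta}\qquad\text{for } r\ge\tau/8,\ |\alpha|\le N-2.\tag{3.12}$$

### Step 3. Terms below top order

If $|\beta|,|\gamma|\le N-1$, then

$$\big\||\Gamma U^\beta||U^\gamma|\big\|_2\lesssim\eta^2\tau^{-1-3\delta}.\tag{3.13}$$

On $r\ge\tau/8$, this follows from the first bound in (3.11) and $\|U^\gamma\|_{L^2(r\,dr;\,L^\infty(\mathbb S^1))}\lesssim E_N$. On $r\le\tau/8$, use the $L^4$ bound for both factors.

We claim that if $|\beta|,|\gamma|\le N-1$ and $|\beta|+|\gamma|\le N$, then

$$\|B(U^\beta,U^\gamma)\|_2+\|A(U^\beta,U^\gamma)\|_2+\|Q(U^\beta,U^\gamma)\|_2\lesssim\eta^2\tau^{-1-3\delta}.\tag{3.14}$$

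We check the terms in (3.1).

* The bound for $Q$ is (3.13).
* The term $\tau^{-1}|U^\beta||Z^{\le1}U^\gamma|$ has norm $O(\eta^2\tau^{-3/2+2\delta})$ by (3.8), because $\min(|\beta|,|\gamma|+1)\le N-2$.
* The term $|\Gamma U^\beta||\nabla U^\gamma|$ is covered by (3.13) unless $|\gamma|=N-1$. In that case $|\beta|\le1$. We then use (3.12) on $r\ge\tau/8$, and (3.7) and (3.8) on $r\le\tau/8$.

Next we bound the director. Let $p=2/\delta$ and $|\nu|\le N$. Sobolev's inequality gives $\|\phi^\nu(0)\|_p\lesssim\varepsilon$. By (2.3) and (3.9), the difference $\phi^\nu(t)-\phi^\nu(0)$ has $L^2$ norm $O(\eta\tau^{1+\delta})$, and its gradient has $L^2$ norm $O(\eta\tau^\delta)$. The Gagliardo–Nirenberg and Morrey inequalities give

$$\|\phi^\nu\|_p\lesssim\eta\tau^{2\delta}\quad(|\nu|\le N),\qquad\|\phi^\nu\|_\infty\lesssim\eta\tau^{2\delta}\quad(|\nu|\le N-1).$$

The function $q^\alpha$ is a linear combination of terms $Q(U^\beta,U^\gamma)Z^\nu d$ with $|\beta|+|\gamma|+|\nu|\le|\alpha|$. Those with $|\beta|,|\gamma|\le N-1$ have $L^2$ norm $O(\eta^2\tau^{-1-\delta})$ by (3.14). When $|\nu|=N$, we use here that $\|Q(U,U)Z^\nu\phi\|_2\lesssim\|Q(U,U)\|_{H^1}\|Z^\nu\phi\|_p$.

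We have proved

$$\mathcal F\lesssim\eta^2\tau^{-1-\delta},\tag{3.15}$$

and, for $|\alpha|=N$,

$$\|R^\alpha-B(U^\alpha,U)\|_2+\|q^\alpha-2Q(U^\alpha,U)d\|_2\lesssim\eta^2\tau^{-1-\delta}.\tag{3.16}$$

For $|\alpha|\le N-1$, the same bound holds for $R^\alpha$ and $q^\alpha$ themselves. Duhamel's formula and (3.15) give

$$E_{N-1}\lesssim\varepsilon+\eta^2.\tag{3.17}$$

### Step 4. The negative norm

Let $|\alpha|\le N-1$. By (2.2) and (3.9), $\|B^\alpha\|_{\dot H^{-1}}\lesssim\eta^2\tau^{-1/2}$. Interpolating with $\|B^\alpha\|_2\lesssim\eta^2\tau^{-1}$, we get

$$\|B^\alpha\|_{\dot H^{-\sigma}}+\|\nabla\pi^\alpha\|_{\dot H^{-\sigma}}\lesssim\eta^2\tau^{-1+\sigma/2}.$$

For $|\nu|\le N-1$, the Sobolev and Hölder inequalities give

$$\|\phi^\nu f\|_{\dot H^{-\sigma}}\lesssim\|\phi^\nu\|_{2/\sigma}\|f\|_2\lesssim\Lambda\|f\|_2.\tag{3.18}$$

So (3.14) implies $\|q_3^\alpha\|_{\dot H^{-\sigma}}\lesssim\eta^3\tau^{-1+\sigma/2}$. Duhamel's formula for $\bar U^\alpha$ now gives

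$$\|\bar U^\alpha\|_{\dot H^{-\sigma}}\lesssim\varepsilon+\eta^2\tau^{\sigma/2}.$$

By (2.4) and (3.18), the components along $d_*$ have norm $O(\eta\Lambda)$. Therefore

$$\Lambda\lesssim(\varepsilon+\eta^2)\tau^{\sigma/2}.\tag{3.19}$$

### Step 5. Pointwise decay away from the cone

Take $\kappa_+(s)=(1+|s|)^{-1-\delta/2}$ and $\kappa_-=0$. We claim that

$$|U|+|\nabla U|\lesssim\eta\big(\tau^{-1/2}\kappa^{1/2}+\tau^{-1}\big),\qquad|\Gamma U|\lesssim\eta\tau^{-1}.\tag{3.20}$$

*The region $r\le\tau/8$.* Apply (3.6) with $\theta=\tau\zeta$. Since $3\le N-1$, (3.10) and (3.4) give

$$\|\nabla(\zeta U^\alpha)\|_2\lesssim\eta\tau^{-1-\delta},\qquad|\alpha|\le2.$$

Choose $p_1>2$ with $(1+\delta)(1-2/p_1)=1$. The Gagliardo–Nirenberg inequality gives $\|\zeta U^\alpha\|_{p_1}\lesssim\eta/\tau$ for $|\alpha|\le2$. Morrey's inequality then gives $|Z^{\le1}U|\lesssim\eta/\tau$ in this region.

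*The region $r\ge\tau/8$.* The bound for $\Gamma U$ is (3.12). For the other bound, we first observe that

$$\|J_\lambda U^\alpha(t)\|_2\lesssim\eta\lambda^\delta\qquad(0<\lambda\le1,\ |\alpha|\le2).$$

For $t\le1/\lambda$ this follows from the bound on $\Lambda$. After time $1/\lambda$, the left side can increase by at most $C\int_{1/\lambda}^t\mathcal F\lesssim\eta\lambda^\delta$.

Let $\ell\ge1$ and $\Theta=\chi(W/\ell)$. For $|\alpha|\le2$, (3.7) gives $\|\nabla(\Theta U^\alpha)\|_2\lesssim\eta/\ell$. Then (3.3) with $\lambda=\ell^{-1/2}$ gives $\|\Theta U^\alpha\|_2\lesssim\eta\ell^{-\delta/2}$. Since $\Theta$ is radial, (3.2) yields

$$r\,\Theta^2\,|Z^{\le1}U|^2\lesssim\eta^2\ell^{-1-\delta/2}.$$

At a given point choose $\ell=W(t,x)$, so that $\Theta=1$ there. Since $W^{-1-\delta/2}\le\kappa+\tau^{-1}$, this proves (3.20).

### Step 6. Top order and conclusion

Let $V=U^\alpha$ with $|\alpha|=N$. We have

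$$|B(V,U)|+|Q(V,U)|\lesssim\eta\tau^{-1/2}\kappa^{1/2}\big(|\Pi V|+|b+\omega a|\big)+\eta\tau^{-1}|V|.$$

For $Q$ this follows from (2.7) and (3.20). For $B$, use (2.5), (3.8) and (3.20) on $r\ge\tau/8$, and use $|\nabla U|\lesssim\eta/\tau$ on $r\le\tau/8$.

Insert this bound, (3.9), (3.16) and (3.20) into Lemma 4. The term $\eta\tau^{-1/2}(\mathcal G^\alpha)^{1/2}E_N$ is absorbed by Cauchy–Schwarz. For $\mathcal I=\sum_{|\alpha|\le N}\int\mu|U^\alpha|^2\approx E_N^2$, we obtain

$$\mathcal I'\lesssim\eta\tau^{-1}(\mathcal I+\eta^2).\tag{3.21}$$

Integrating and using (3.4) gives $E_N^2\lesssim\varepsilon^2+\eta^3\tau^{2\delta}$.

Together with (3.15), (3.17) and (3.19), this improves every bound in (3.4) by a factor $\frac12$, provided $C_0$ is large and then $\varepsilon_0$ is small. So the solution is global and (3.4) holds for all time.

Gronwall's inequality in (3.21) gives the stated bound on $E_N$, and (3.8) gives the pointwise decay. By (3.15), the time derivative of $e^{-tL}U$ has $H^{N-1}$ norm $O(\varepsilon^2\tau^{-1-\delta})$. This proves scattering at the stated rate. $\square$

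## 4. Proof of Theorem 2

Fix $T$ in the interval of existence. All space-time norms are taken on $[0,T]\times\mathbb R^3$. Set

$$\|f\|_{LE}=\|\langle r\rangle^{-3/4}f\|_{L^2_{t,x}},\qquad\|f\|_{LE^*}=\|\langle r\rangle^{3/4}f\|_{L^2_{t,x}},$$

$$X_k=\sup_{t\le T}E_k(t)+\sum_{|\alpha|\le k}\big(\|U^\alpha\|_{LE}+\|\langle r\rangle^{-1}\phi^\alpha\|_{LE}\big).$$

Assume $X_4\le\eta$, where $\eta=\eta(N,m)\le1$ is small. Define

$$\mathcal P_4=\eta X_4,\qquad\mathcal P_k=\eta X_k+X_{k-1}^2+X_{k-1}^3\quad(4<k\le N).$$

A product of two or three $X_i$ is $O(\mathcal P_k)$ whenever each index is at most $k$ and the indices add up to at most $k+3$. We will prove, uniformly in $T$, that

$$X_k\lesssim E_k(0)+\mathcal P_k,\qquad4\le k\le N.\tag{4.1}$$

### Step 1. Product estimates

We use the standard weighted Sobolev inequalities

$$\langle r\rangle|f|\lesssim\|Z^{\le2}f\|_2,\qquad r^{1/2}\|f(r\,\cdot)\|_{L^4(\mathbb S^2)}\lesssim\|\nabla f\|_2,\qquad\langle r\rangle^{1/2}|f|\lesssim\|\nabla Z^{\le1}f\|_2.\tag{4.2}$$

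The second requires $f\in L^6$, and the third requires $Z^{\le 1}f\in L^6$. The first follows from [S, Lemma 3.3]. The second follows from $r^2\int_{\mathbb S^2}|f|^4\le4\|f\|_6^3\|\nabla f\|_2$. The third follows from the second and Sobolev embedding on $\mathbb S^2$ and on the unit ball.

Using $H^1(\mathbb S^2)\subset L^4$ for $r\ge1$, and Hölder's inequality with $L^6\times L^3$ for $r\le1$, we get

$$\|\langle r\rangle^{1/2}f\tilde f\|_{LE}\lesssim\min\Big\{\|\nabla f\|_{L^\infty L^2}\|Z^{\le1}\tilde f\|_{LE},\ \|\nabla Z^{\le1}f\|_{L^\infty L^2}\|\tilde f\|_{LE}\Big\}.\tag{4.3}$$

These estimates apply to $f=\phi^\nu$. They also apply to $f=r\Pi U^\beta$. Indeed, (2.6) gives $\|\nabla Z^{\le j}f\|_2\lesssim E_{|\beta|+j+1}$ for $j=0,1$, and then $\langle r\rangle^{-1}Z^{\le j}f\in L^2$ forces $Z^{\le j}f\in L^6$. In particular,

$$|Z^{\le2}U|\lesssim\eta\langle r\rangle^{-1},\qquad|\Pi U|\lesssim\eta\langle r\rangle^{-3/2},\qquad|\phi|\lesssim\eta\langle r\rangle^{-1/2}.\tag{4.4}$$

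*Quasilinear terms.* By (2.5), $B(U^\beta,U^\gamma)$ and $A(U^\beta,U^\gamma)$ are bounded by a constant times

$$\langle r\rangle^{-1}\big(|r\Pi U^\beta|+|U^\beta|\big)|Z^{\le1}U^\gamma|.$$

By (4.3), their $LE^*$ norms are bounded by either of $X_{|\beta|+1}X_{|\gamma|+2}$ and $X_{|\beta|+2}X_{|\gamma|+1}$. Use the first if $|\gamma|\le k-2$, and the second otherwise. For $|\beta|,|\gamma|\le k-1$ and $|\beta|+|\gamma|\le k$, this gives

$$\|B(U^\beta,U^\gamma)\|_{LE^*}+\|A(U^\beta,U^\gamma)\|_{LE^*}\lesssim\mathcal P_k.\tag{4.5}$$

*General quadratic terms.* Applying the first inequality of (4.2) to the factor of lower order gives

$$\|\langle r\rangle^{1/4}\varrho_k\|_{L^2_{t,x}}\lesssim\mathcal P_k,\qquad\text{and hence}\qquad\|\mathcal E_k\|_{L^2_{t,x}}\lesssim\mathcal P_k.\tag{4.6}$$

*Semilinear terms.* Let $V=U^\alpha$ with $|\alpha|\le k$. Consider a term $\phi^\nu Q(U^\beta,U^\gamma)$ of $q_3^\alpha$, with $|\beta|\le|\gamma|$. Apply (4.3) with $f=\phi^\nu$ and $\tilde f=\langle r\rangle Q(U^\beta,U^\gamma)$. This bounds its $LE^*$ norm by $X_{|\nu|+1}X_{|\beta|+2}X_{|\gamma|}$ if $|\nu|<k$, and by $X_kX_2X_1$ if $|\nu|=k$. So

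$$\|q_3^\alpha\|_{LE^*}\lesssim\mathcal P_k.\tag{4.7}$$

In the same way, (2.4) and (4.3) give

$$\Big\|\langle r\rangle^{-1/4}\big(|d_*\cdot z|+|d_*\cdot g|+\langle r\rangle^{-1}|d_*\cdot\phi^\alpha|\big)\Big\|_{L^2_{t,x}}\lesssim\mathcal P_k .$$

Put

$$\hat g_j=F_{ij}g_i+K_{ij}G_i=g_j+O(|U||V|).$$

Since $|q_2^\alpha|\lesssim\varrho_k$ and $|U||V|\le\varrho_k$, the preceding estimates imply

$$\iint\Big(|z\cdot q^\alpha|+|\hat g_j\cdot q^\alpha|+\langle r\rangle^{-1}|\phi^\alpha\cdot q^\alpha|\Big)\lesssim X_k\mathcal P_k+\mathcal P_k^2.\tag{4.8}$$

### Step 2. Ghost weights adapted to the solution

**Lemma 5.** *There are $\kappa_\pm\ge0$ with $\|\kappa_\pm\|_{L^1}+\|\kappa_\pm\|_{L^\infty}\lesssim1$, uniformly in $T$, such that on $[0,T]\times\mathbb R^3$*

$$|\nabla U|^2\lesssim\eta^2\big(\langle r\rangle^{-2}\kappa+\langle r\rangle^{-3}\big).$$

*Proof.* Let $f^\beta=\partial_t\bar U^\beta-L\bar U^\beta$. The weight $\langle r\rangle^{3/2}$ belongs to the Muckenhoupt class $A_2$, so Riesz transforms are bounded on $LE^*$ [St, Chapter V]. Hence (4.5) and (4.7), with $k=4$, give

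$$\|f^\beta\|_{LE^*}\lesssim\eta^2,\qquad|\beta|\le3.\tag{4.9}$$

Now let $\beta$ be a word of at most two rotations. Write $(a,b_j)$ for the components of $\bar U^\beta$ and $(f_0,f_j)$ for those of $f^\beta$. The quantities

$$\Psi^\beta_\pm=r\operatorname{div}b\mp\partial_r(ra)$$

satisfy

$$(\partial_t\pm\partial_r)\Psi^\beta_\pm=r^{-1}\Delta_{\mathbb S^2}a+r\,\partial_jf_j\mp\partial_r(rf_0).$$

With $\chi$ as in Section 3, put

$$I_\pm(t,r)=\chi(r)\sum_\beta\int_{\mathbb S^2}|\Psi_\pm^\beta(t,r\omega)|^2\,d\omega,$$

extended by zero to $r\le0$. The inequality $r^2\int_{\mathbb S^2}|f|^2\le2\|f\|_2\|\nabla f\|_2$ gives $I_\pm\lesssim\eta^2$. Also $\int I_\pm(0,r)\,dr\lesssim\eta^2$. By the transport equation and (4.9),

$$\iint|(\partial_t\pm\partial_r)I_\pm|\,dr\,dt\lesssim\iint\Big(\langle r\rangle^{-2}|Z^{\le4}U|^2+|Z^{\le3}U|\sum_{|\gamma|\le3}|f^\gamma|\Big)\,dx\,dt\lesssim\eta^2 .$$

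Define

$$\kappa_\pm(s)=\eta^{-2}\sup_{0\le t\le T}I_\pm\big(t,\pm(s+t)\big).$$

These functions are bounded. Applying the fundamental theorem of calculus along each line $r=\pm(s+t)$ and integrating in $s$ shows that $\|\kappa_\pm\|_{L^1}\lesssim1$.

Now let $(a,b)$ be the components of $\bar U$. For $r\ge1$, Sobolev's inequality on $\mathbb S^2$ gives

$$r|\operatorname{div}b|+|\partial_r(ra)|\lesssim(I_++I_-)^{1/2}\le\eta\kappa^{1/2}.$$

By (2.9), (4.4) and $|\operatorname{curl}b|\lesssim|U||\nabla U|$, it follows that

$$|\nabla\bar U|\lesssim\eta\big(r^{-1}\kappa^{1/2}+r^{-2}\big).$$

By (2.4) and (4.4), the components of $\nabla U$ along $d_*$ are $O(\eta^2\langle r\rangle^{-3/2})$. For $r\le1$ the claim follows from (4.4). $\square$

### Step 3. The energy estimate

Use these weights in Lemma 4, and set

$$\mathcal G=\sum_{|\alpha|\le k}\int_0^T\mathcal G^\alpha\,dt,\qquad\mathcal B=X_k\mathcal P_k+\mathcal P_k^2+\eta X_k\mathcal G^{1/2}.$$

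Let $V=U^\alpha$ with $|\alpha|\le k$. Write $R$ for any term with

$$\|R\|_{LE^*}\lesssim\mathcal P_k+\eta\,\mathcal G^{1/2}.$$

For such a term, $\iint|V||R|\lesssim\mathcal B$.

By (2.5) and (4.4), each of the six expressions in Lemma 3, with $\tilde V=U$, is $O(|\Pi V||\nabla U|+\eta\langle r\rangle^{-2}|V|)$. By Lemma 5, each of them is therefore of type $R$. Together with (4.5), this shows that $B^\alpha-B(U,V)$ and $A^\alpha-A(U,V)$ are of type $R$.

Integrating (2.10) and using (4.4), (4.6) and (4.8), we get

$$\sup_{t\le T}E_k^2+\mathcal G\lesssim E_k(0)^2+\mathcal B.\tag{4.10}$$

### Step 4. Local energy decay without loss of derivatives

Let $D_j=F_j\cdot\nabla$. By Step 3, the equations (2.1) read

$$
\begin{aligned}
D_tv_i&=D_lK_{il}-\partial_i\pi^\alpha-G_i\cdot\partial_lg_l+G_l\cdot\partial_ig_l+R,\\
D_tK_j&=D_jv+R,\\
D_tz&=\partial_lg_l+q^\alpha+R,\\
D_tg_i&=\partial_iz-G_l\,\partial_iv_l+R,\\
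D_jK_l-D_lK_j&=R .
\end{aligned}
$$

In $D_t\hat g_j$, the two terms containing $\nabla v$ cancel. Using Step 3 for the remaining terms,

$$D_t\hat g_j=D_jz+(D_ju_i)g_i+K_j\cdot\nabla w-G_l\,(K_j\cdot\nabla u_l)+R=D_jz+R.$$

Define the momentum density

$$M_j=v\cdot K_j+z\cdot\hat g_j,$$

and write $\simeq$ for equality up to terms of $L^1_{t,x}$ norm $O(\mathcal B)$. In $D_tM_j$, the terms $\mp K_{ij}G_i\cdot\partial_lg_l$ cancel. With (4.8), this leaves

$$D_tM_j\simeq\tfrac12D_j|a|^2+K_j\cdot D_lK_l-K_j\cdot\nabla\pi^\alpha+G_l\cdot(K_j\cdot\nabla g_l)+F_{ij}\,g_i\cdot\partial_lg_l.$$

The fields $u$, $F_j$ and $K_j$ are divergence free, and $g$ is curl free. Therefore

$$
\begin{aligned}
K_j\cdot D_lK_l&\simeq D_l(K_j\cdot K_l)-\tfrac12D_j|K|^2,\\
G_l\cdot(K_j\cdot\nabla g_l)&=\operatorname{div}\big((G_l\cdot g_l)K_j\big)-g_l\cdot(K_j\cdot\nabla G_l),\\
F_{ij}\,g_i\cdot\partial_lg_l&=\partial_l\big(F_{ij}\,g_i\cdot g_l-\tfrac12F_{lj}|g|^2\big)-g_l\cdot(g_i\,\partial_lH_{ij}).
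\end{aligned}
$$

The last terms in the second and third lines have the form $g\cdot R$, by Step 3. Hence

$$\partial_tM_j\simeq\partial_l\big(T_{jl}+T'_{jl}\big),\tag{4.11}$$

where

$$T_{jl}=b_j\cdot b_l+\tfrac12\delta_{jl}\big(|a|^2-|b|^2\big),\qquad|T'|\lesssim|V|\big(\varrho_k+|\pi^\alpha|\big).$$

Let $\theta(r)=1-(1+r)^{-1/2}$ and $h=\theta/r$. Then

$$\theta'=\tfrac12(1+r)^{-3/2}\le h\lesssim\langle r\rangle^{-1},\qquad|\nabla h|\lesssim\langle r\rangle^{-2},\qquad-\Delta h=\tfrac34r^{-1}(1+r)^{-5/2}.$$

Multiply (4.11) by $-\theta\omega_j$ and integrate. By (4.6), the contribution of $T'$ is $O(X_k\mathcal P_k)$. Since $h\ge\theta'$,

$$\partial_l(\theta\omega_j)\,T_{jl}\ \ge\ \theta'|b|^2+\tfrac12(\theta'+2h)\big(|a|^2-|b|^2\big)=\tfrac12\theta'|V|^2+h\big(|a|^2-|b|^2\big).$$

Thus

$$\iint\Big(\tfrac12\theta'|V|^2+h\big(|a|^2-|b|^2\big)\Big)\lesssim\sup_{t\le T}E_k^2+\mathcal B.\tag{4.12}$$

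To remove the indefinite term, use the potential $\psi=(\Delta^{-1}\partial_jK_j,\ \phi^\alpha)\in\dot H^1$. By (2.1)–(2.3),

$$\nabla\psi=b+\mathcal E_k,\qquad\partial_t\psi=a+\mathcal E_k,\qquad\partial_ta=\operatorname{div}(b+\mathcal E_k)+(0,q^\alpha).$$

It follows that

$$-\frac d{dt}\int h\,a\cdot\psi=\int\Big(h\big(|b|^2-|a|^2\big)-\tfrac12\Delta h\,|\psi|^2\Big)+\mathrm{Err},$$

where

$$|\mathrm{Err}|\lesssim\int\Big[\big(\langle r\rangle^{-1}|V|+\langle r\rangle^{-2}|\psi|+|\mathcal E_k|\big)|\mathcal E_k|+\langle r\rangle^{-1}|\phi^\alpha\cdot q^\alpha|\Big].$$

Hardy's inequality gives $|\int h\,a\cdot\psi|\lesssim E_k^2$. Integrate in time, add (4.12), and use (4.6) and (4.8):

$$\|V\|_{LE}^2+\|\langle r\rangle^{-1}\psi\|_{LE}^2\lesssim\sup_{t\le T}E_k^2+\mathcal B+\mathcal P_k\|\langle r\rangle^{-1}\psi\|_{LE}.\tag{4.13}$$

The last term is absorbed by Cauchy–Schwarz.

### Step 5. Global existence and uniform bounds

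Sum (4.13) over $|\alpha|\le k$ and combine with (4.10):

$$X_k^2+\mathcal G\lesssim E_k(0)^2+X_k\mathcal P_k+\mathcal P_k^2+\eta X_k\mathcal G^{1/2}.$$

Since $\eta X_k\le\mathcal P_k$, Cauchy–Schwarz gives (4.1).

For $k=4$ and $\eta$ small, (4.1) gives $X_4\le CE_4(0)$. If $\varepsilon_0\ll\eta$, this improves the assumption $X_4\le\eta$. By continuity in $T$, the solution is global and the bound holds with $T=\infty$.

For $4<k\le N$, (4.1) gives

$$X_k\lesssim E_k(0)+X_{k-1}^2+X_{k-1}^3.$$

Induction on $k$ gives the uniform bounds.

### Step 6. Scattering

Let $\mathbf P(a,b)=(a,\nabla\Delta^{-1}\operatorname{div}b)$. This orthogonal projection commutes with $L$. For free solutions in its range, the multiplier computation of Step 4 has no error terms and gives

$$\|e^{tL}\mathbf PV_0\|_{LE}\lesssim\|V_0\|_2 .$$

By the dual estimate and (4.9), $e^{-tL}\mathbf P\bar U(t)$ converges in $L^2$ to some $U_+$.

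By (2.1), (2.2) and (2.4),

$$\|U-\mathbf P\bar U\|_2\lesssim\|U\|_4^2+\|\phi\|_6\|U\|_3.$$

The function $t\mapsto\|U(t)\|_4^4$ is integrable by (4.6). It is Lipschitz by the equation and the uniform $H^4$ bound. So it tends to zero, and by interpolation $\|U(t)\|_3\to0$ as well.

Hence $U(t)-e^{tL}U_+\to0$ in $L^2$. The uniform $H^N$ bound gives $U_+\in H^N$ and, by interpolation, convergence in $H^s$ for every $s<N$. $\square$

## References

[A] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).

[C] Y. Cai, *Uniform bound of the highest-order energy of the 2D incompressible elastodynamics*, arXiv:2010.08718.

[CLLM] Y. Cai, Z. Lei, F. Lin, N. Masmoudi, *Vanishing viscosity limit for incompressible viscoelasticity in two dimensions*, arXiv:1703.01176.

[FM] M. Facci, J. Metcalfe, *Global existence for quasilinear wave equations satisfying the null condition*, arXiv:2208.12659.

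[HHJ] X. Hao, J. Huang, N. Jiang, *On the hydrodynamics of hyperbolic liquid crystal elastomers*, arXiv:2302.03483.

[HJZ] J. Huang, N. Jiang, L. Zhao, *Almost global well-posedness of Ericksen–Leslie's hyperbolic liquid crystal model for small data in two dimensions*, J. Funct. Anal. 288 (2025), 110858.

[KS] S. Klainerman, T. Sideris, *On almost global existence for nonrelativistic wave equations in 3D*, Comm. Pure Appl. Math. 49 (1996).

[KSS] M. Keel, H. Smith, C. Sogge, *Almost global existence for some semilinear wave equations*, J. Anal. Math. 87 (2002).

[L] Z. Lei, *Global well-posedness of incompressible elastodynamics in two dimensions*, arXiv:1402.6605.

[LSZ] Z. Lei, T. Sideris, Y. Zhou, *Almost global existence for 2-D incompressible isotropic elastodynamics*, arXiv:1212.6391.

[LW] Z. Lei, F. Wang, *Uniform bound of the highest energy for the 3D incompressible elastodynamics*, arXiv:1510.02999.

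[MS] J. Metcalfe, C. Sogge, *Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods*, SIAM J. Math. Anal. 38 (2006).

[S] T. Sideris, *Nonresonance and global existence of prestressed nonlinear elastic waves*, Ann. of Math. 151 (2000).

[ST] T. Sideris, B. Thomases, *Global existence for three-dimensional incompressible isotropic elastodynamics*, Comm. Pure Appl. Math. 60 (2007).

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[W1] X. Wang, *Global existence for the 2D incompressible isotropic elastodynamics for small initial data*, arXiv:1407.0453.

[W2] X. Wang, *Global solution of 2D hyperbolic liquid crystal system for small initial data*, arXiv:2403.18385.

[ZZ1] Z. Zhang, Y. Zhou, *Global well-posedness for incompressible Hookean elastodynamics in the critical Besov spaces*, arXiv:2407.19238.

[ZZ2] Z. Zhang, Y. Zhou, *Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition*, arXiv:2608.29500.
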